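# A short proof of the three bubbling formations for the SU(3) Toda system at (4π, 4πN)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhang proved that, when the parameters of the SU(3) Toda system on a closed surface tend to $(4\pi,4\pi N)$ and both components blow up, only three bubbling formations can occur. We give a short self-contained proof, under weaker hypotheses. It uses no list of local masses, no selection of bubbling discs, no neck analysis and no classification of entire solutions. Everything is read off from one Pohozaev identity for limit measures, applied at their atoms and at infinity.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemann surface of area one, and let $h_1,h_2$ be smooth positive functions on $M$. Throughout, $\{i,j\}=\{1,2\}$. We consider smooth solutions of

$$
-\Delta_g u_i^k=2\rho_i^k\big(h_ie^{u_i^k}-1\big)-\rho_j^k\big(h_je^{u_j^k}-1\big),\qquad \int_M h_ie^{u_i^k}\,dV_g=1. \tag{1}
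$$

Put

$$
\lambda_i^k=\max_M u_i^k,\qquad \mu_i^k=\frac{\rho_i^k}{2\pi}\,h_ie^{u_i^k}\,dV_g,\qquad \nu_i^k=2\mu_i^k-\mu_j^k .
$$

A point $a$ is a *blow-up point* of $u_i^k$ if $u_i^k(x_k)\to\infty$ for some $x_k\to a$.

**Theorem 1.** *Let $N\ge1$ be an integer. Suppose that $(\rho_1^k,\rho_2^k)\to(4\pi,4\pi N)$ and $\lambda_1^k,\lambda_2^k\to\infty$. Let $q^k$ be a maximum point of $u_1^k$. Along a subsequence, $q^k\to q$, the point $q$ is the only blow-up point of $u_1^k$, and exactly one of the following holds. Near $q$ we use an isothermal coordinate, and $\tau>0$ is small and fixed.*

**(I)** *$u_2^k$ has exactly $N$ blow-up points $p_1,\dots,p_N$, all different from $q$. Each is a limit of local maximum points of $u_2^k$.*

**(II)** *$N\ge2$, $u_2^k$ has exactly $N-1$ blow-up points $q,p_3,\dots,p_N$, and*

$$
u_2^k(x)+2\log|x-q^k|\le C\qquad\text{in }B(q^k,\tau). \tag{2}
$$

**(III)** *$N\ge2$, and $u_2^k$ has exactly $N-1$ blow-up points $q,p_3,\dots,p_N$. There are local maximum points $p_1^k,p_2^k\to q$ of $u_2^k$ such that, with $d_k=|p_1^k-q^k|$,*

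$$
\lim_{k\to\infty}\frac{p_1^k-p_2^k}{d_k}=2\lim_{k\to\infty}\frac{p_1^k-q^k}{d_k},\qquad u_2^k(p_l^k)+2\log|p_l^k-q^k|\to\infty\quad(l=1,2). \tag{3}
$$

*There are no other bubbles near $q$: in $B(q^k,\tau)$,*

$$
u_1^k(x)+2\log|x-q^k|\le C,\qquad u_2^k(x)+2\log\min_{l=1,2}|x-p_l^k|\le C. \tag{4}
$$

*In all cases $\mu_1^k\rightharpoonup2\delta_q$. The weak limit of $\mu_2^k$ is $2\sum_{l=1}^N\delta_{p_l}$ in case (I), and $4\delta_q+2\sum_{l=3}^N\delta_{p_l}$ in cases (II) and (III).*

### Previous results

This trichotomy is the main theorem of Wu and Zhang [WZ, Theorem 1.1], and the case $N=1$ is their Theorem 1.2. They assume in addition that $e^{-\lambda_i^k/4}\lambda_j^k\to0$. The local maxima counted in their third case are the centres of the bubbling discs [WZ, §3], and (4) says that there are no other such discs. Solutions with the local behaviour (II) and (III) were constructed by Musso, Pistoia and Wei [MPW] and by Ao and Wang [AW], respectively.

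The proof in [WZ] has three substantial inputs:

- the list $(2,0),(0,2),(2,4),(4,2),(4,4)$ of local masses, due to Jost, Lin and Wang [JLW];
- the selection and grouping of bubbling discs, with the Harnack and decay estimates between them, from [LWZ] and [LWYZ];
- sharp estimates for the scalar Liouville equation, such as those of Chen and Lin [CLin], which give the midpoint relation in (3).

These inputs rely in turn on classifications of entire solutions.

Recently Lee, Li, Wei, Yang and Zhang [LLWYZ] rederived the two local patterns in their computation of the degree of (1). They too start from the list of local masses and the selection theorem. Nie [N] determined the local masses without selection, using $W$-invariants. That result is for constant coefficients, and it concerns the masses rather than the arrangement of the bubbles.

### What is new

The contribution is the proof, which is complete in Sections 2 and 3. It uses none of the inputs above, and not even the classification of entire solutions of the Liouville equation. Its tools are Green's formula, the mean value inequality, Jensen's inequality and standard compactness theorems.

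The main observation is that, in *any* rescaled limit of $(\mu_1^k,\mu_2^k)$, both the mass of each point and the total mass are zeros of

$$
P(m_1,m_2)=m_1^2-m_1m_2+m_2^2-2m_1-2m_2 .
$$

One rescaling shows that the highest peak of $u_1^k$ uses up all the mass of $\mu_1^k$. At every larger scale the first mass is then $0$ or $2$, and the theorem comes down to

$$
P(0,m)=m(m-2),\qquad P(2,m)=m(m-4). \tag{5}
$$

The hypothesis comparing $\lambda_1^k$ and $\lambda_2^k$ is not needed.

Section 4 contains supplements that are not used for Theorem 1. They include Theorems 1.3 and 1.4 of [WZ] without their side conditions. The quantitative expansions in Sections 2–4 of [WZ] are separate results, which we neither use nor reprove.

The individual techniques are known. Lemma 2 is a form of the Brezis–Merle alternative [BM]. Its proof uses the weighted-maximum argument of Heinz and Schoen, and Jensen's inequality on circles as in [LLWYZ, §2]. The symmetrization in Lemma 3 was applied to the Toda system by Ohtsuka and Suzuki [OS]. Pohozaev identities at intermediate scales, on suitably chosen circles, are central in [LWZ].

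## 2. Limit measures

Let $G$ be the Green function, so that $-\Delta_gG(\cdot,y)=\delta_y-1$. By (1),

$$
u_i^k=\text{const}+2\pi\int_MG(\cdot,y)\,d\nu_i^k(y).
$$

A *chart at* $a\in M$ is an isothermal coordinate $x$ centred at $a$ and defined near the closed disc $\overline B_2$. In it, $g=e^\phi|dx|^2$ and $G(x,y)=-\frac1{2\pi}\log|x-y|+\beta(x,y)$, with $\beta$ smooth. Let $f_i^k$ be the density of $\mu_i^k$ with respect to $dx$. On $B_1$ we have

$$
-\Delta\log f_i^k=2\pi\,(2f_i^k-f_j^k)+c_i^k, \tag{6}
$$

$$
\nabla\log f_i^k(x)=-\int\frac{x-y}{|x-y|^2}\,d\nu_i^k(y)+b_i^k(x). \tag{7}
$$

Here the integral is over $B_2$, $c_i^k=-(2\rho_i^k-\rho_j^k)e^\phi-\Delta(\log h_i+\phi)$, and

$$
b_i^k=\nabla(\log h_i+\phi)+2\pi\int_{B_2}\nabla_1\beta(\cdot,y)\,d\nu_i^k(y)+2\pi\int_{M\setminus B_2}\nabla_1G(\cdot,y)\,d\nu_i^k(y). \tag{8}
$$

Both $b_i^k$ and $c_i^k$ are bounded in $C^1(B_1)$.

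Suppose $x_k\to a$ in $M$ and $r_k\to0$. The *zoom* $(x_k,r_k)$ is the sequence of coordinates $(x-x_k)/r_k$ obtained from a chart at $a$. We keep the names $\mu_i^k$ and $f_i^k$ for the measure and its density in the new coordinate. Thus, for some constants $\kappa_i>0$ and locally uniformly in $\mathbb R^2$,

$$
f_i^k(y)=(\kappa_i+o(1))\,r_k^2\,e^{u_i^k(x_k+r_ky)} . \tag{9}
$$

Equations (6) and (7) keep their form, on discs that exhaust $\mathbb R^2$, with $b_i^k=O(r_k)$ and $c_i^k=O(r_k^2)$.

A *limit* $\mu=(\mu_1,\mu_2)$ is either the weak limit of $(\mu_1^k,\mu_2^k)$ on $\Sigma=M$, or its vague limit on $\Sigma=\mathbb R^2$ in a zoom. Limits exist along subsequences, to which we pass without comment. We have $\mu_1(\Sigma)\le2$ and $\mu_2(\Sigma)\le2N$, with equality on $M$. We write $\nu_i=2\mu_i-\mu_j$, and $S$ for the set of atoms of $\mu_1+\mu_2$.

We shall use the following mean value inequality, in which $A\ge0$:

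$$
4\pi f_i^k+c_i^k\le A\ell^{-2}\ \text{ on }B(x,\ell)\quad\Longrightarrow\quad \mu_i^k(B(x,\ell))\ge\pi e^{-A/4}\,\ell^2f_i^k(x). \tag{10}
$$

Indeed, by (6) the function $\log f_i^k+A|\cdot-x|^2/(4\ell^2)$ is subharmonic on $B(x,\ell)$. Hence so is its exponential, which gives (10).

**Lemma 2.** *Every limit has the following properties.*

*(a) $\mu_i(\{a\})=0$ if and only if the $f_i^k$ are uniformly bounded near $a$. The set $S$ is finite. If $D$ is a small closed disc about an atom $a$ of $\mu_i$, then the maximum points of $u_i^k$ on $D$ tend to $a$, and $f_i^k\to\infty$ at these points.*

*(b) On $\Sigma\setminus S$, the $f_i^k$ converge locally uniformly to the density $f_i$ of $\mu_i$. Either $f_i\equiv0$, or $f_i>0$ everywhere on $\Sigma\setminus S$.*

*(c) If $f_i>0$, then $\nu_i(\{a\})\le2$ for every $a$. If $f_i>0$ in a zoom, then also $\nu_i(\mathbb R^2)\ge2$.*

*Proof.* (a) Bounded densities produce no atom. Conversely, suppose the $f_i^k$ are not uniformly bounded on any neighbourhood of $a$. Fix a small $s>0$, and let $x_k$ maximize $(s-|x-a|)^2f_i^k(x)$ on $\overline B(a,s)$. Put

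$$
t_k=s-|x_k-a|,\qquad \ell_k=f_i^k(x_k)^{-1/2}.
$$

Along a subsequence $\ell_k/t_k\to0$. By maximality, $f_i^k\le4\ell_k^{-2}$ on $B(x_k,t_k/2)$. So for large $k$ we may apply (10) on $B(x_k,\ell_k)$ with $A=52>16\pi$. This gives $\mu_i(\overline B(a,s))\ge\pi e^{-13}$. Letting $s\to0$, we get $\mu_i(\{a\})\ge\pi e^{-13}$. In particular $S$ is finite.

Now let $a$ be an atom of $\mu_i$, and let $D\cap S=\{a\}$. Then $\max_Df_i^k\to\infty$, while $f_i^k$ stays bounded on compact subsets of $D\setminus\{a\}$. The last assertion follows because $\log f_i^k-u_i^k$ has bounded oscillation on $D$.

(b) Off $S$, both densities are locally bounded by (a), and the total masses are bounded. So (7) shows that $\nabla\log f_i^k$ is locally bounded there. The Arzelà–Ascoli theorem gives the convergence. Since $\Sigma\setminus S$ is connected, the ratio $f_i^k(x)/f_i^k(y)$ is bounded for any two of its points. This gives the alternative.

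(c) Let $v_k(r)$ and $v(r)$ be the means of $\log f_i^k$ and $\log f_i$ on $\partial B(a,r)$. By (6),

$$
r\,v_k'(r)=-\nu_i^k(B(a,r))+O\big(r^2\sup|c_i^k|\big).
$$

Integrate over an interval $[s,t]$ of radii whose circles avoid $S$, and let $k\to\infty$. We obtain

$$
v(t)-v(s)=-\int_s^t\nu_i(B(a,r))\,\frac{dr}r+O(t^2),
$$

with no error term in a zoom. Hence $e^{v(r)}=r^{-\nu_i(\{a\})+o(1)}$ as $r\to0$. In a zoom we also have $e^{v(r)}=r^{-\nu_i(\mathbb R^2)+o(1)}$ as $r\to\infty$. Jensen's inequality gives $2\pi\int e^{v(r)}r\,dr\le\mu_i(\Sigma)<\infty$, and both claims follow. ∎

From now on, when $\Sigma=M$, we take charts so small that $\overline B_2\setminus\{0\}$ misses $S$. Then $\partial B_2$ has zero limit measure. So $b_i^k\to b_i$ uniformly on $B_1$, where $b_i$ is given by (8) with $\nu_i$ in place of $\nu_i^k$. In a zoom we put $b_i=0$.

**Lemma 3.** *Every limit has the following properties.*

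*(a) $P(\mu(\{a\}))=0$ for every point $a$. In a zoom, also $P(\mu(\mathbb R^2))=0$.*

*(b) If $\mu_1$ and $\mu_2$ are purely atomic, then at each $a\in S$*

$$
\sum_{i=1}^2\mu_i(\{a\})\Big(b_i(a)-\sum_{a'\ne a}\nu_i(\{a'\})\frac{a-a'}{|a-a'|^2}\Big)=0 .
$$

*In a zoom, $a'$ runs over the other points of $S$. On $M$ we use a chart at $a$, and the inner sum is empty.*

*Proof.* Work in the zoom, or in a chart at $a$. Let $X$ be a smooth vector field with compact support (in $B_1$, in the case of a chart). Assume that near each point of $S$ it has the form $X(x)=tx+v$, where $t\in\mathbb R$ and $v\in\mathbb R^2$ may depend on the point. Put

$$
K(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\quad(x\neq y),\qquad K(x,x)=\tfrac12\operatorname{div}X(x).
$$

Multiply (7) by $f_i^kX$, integrate by parts, and sum over $i$. The measure $\sum_i\mu_i^k\otimes\nu_i^k$ is symmetric in its two variables, so

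$$
\sum_i\int\big(\operatorname{div}X+X\cdot b_i^k\big)\,d\mu_i^k=\frac12\sum_i\iint K(x,y)\,d\mu_i^k(x)\,d\nu_i^k(y). \tag{11}
$$

The kernel $K$ is bounded by the Lipschitz constant of $X$, and it tends to zero at infinity in $\mathbb R^2\times\mathbb R^2$. By the choice of $X$, it is continuous outside $\{(x,x):x\notin S\}$. By Fubini's theorem, this set is null for $(\mu_1+\mu_2)\otimes(\mu_1+\mu_2)$. Since the total masses are bounded, we may let $k\to\infty$. Thus (11) holds for $\mu_i$, $\nu_i$ and $b_i$.

Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

(a) Take $X(x)=\chi(|x-a|/R)\,(x-a)$. This field is admissible for small $R$, and in a zoom also for large $R$. Its Lipschitz constant does not depend on $R$.

As $R\to0$, we have $X\to0$ uniformly, while $\operatorname{div}X\to2\cdot\mathbf 1_{\{a\}}$ and $K\to\mathbf 1_{\{(a,a)\}}$ pointwise. As $R\to\infty$ in a zoom, where $b_i=0$, we have $\operatorname{div}X\to2$ and $K\to1$ pointwise. In both cases dominated convergence gives

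$$
2(m_1+m_2)=m_1^2-m_1m_2+m_2^2,
$$

with $m=\mu(\{a\})$ and $m=\mu(\mathbb R^2)$ respectively.

(b) Take $X(x)=\chi(|x-a|/R)\,v$, with $R$ small and $v\in\mathbb R^2$ arbitrary. Then $\operatorname{div}X=0$ on $S$. On $S\times S$ the kernel vanishes except for the values

$$
K(a,a')=K(a',a)=\frac{v\cdot(a-a')}{|a-a'|^2},\qquad a'\ne a .
$$

Substituting these in (11) gives the claim. ∎

## 3. Proof of Theorem 1

We first record a consequence of the two lemmas.

> **(∗)** *Suppose that a limit has $\mu_1=2\delta_a$, and that $\mu_2$ has at least one atom. Then $\mu_2$ is purely atomic, its mass at $a$ is $0$ or $4$, and each of its other atoms has mass $2$.*

The masses are given by Lemma 3(a) and (5). At an atom of $\mu_2$, the measure $\nu_2$ therefore has mass $6$ or $4$. Both exceed $2$, so $f_2\equiv0$ by Lemma 2(b),(c). This proves (∗).

**Step 1. The peak of $u_1^k$.** Assume $q^k\to q$, put $\varepsilon_k=e^{-\lambda_1^k/2}$, and consider the zoom $(q^k,\varepsilon_k)$. By (9), $f_1^k$ is locally bounded and $f_1^k(0)\to\kappa_1>0$. So $\mu_1$ has no atoms, and $\mu_1\neq0$ by (10). Hence $f_1>0$.

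Let $(m_1,m_2)=\mu(\mathbb R^2)$. We know that $m_1\le2$, and Lemma 2(c) gives $2m_1-m_2\ge2$. Thus $1\le m_1\le2$ and $0\le m_2\le2$. By Lemma 3(a),

$$
0=P(m_1,m_2)=m_1(m_1-2)+m_2(m_2-2-m_1).
$$

Both terms are nonpositive, so both vanish, and $(m_1,m_2)=(2,0)$. In particular $S$ is empty and $f_2^k\to0$ locally uniformly. Since $\mu_1^k(M)\to2$, we have proved

$$
\lim_{R\to\infty}\lim_{k\to\infty}\mu_1^k\big(M\setminus B(q^k,R\varepsilon_k)\big)=0, \tag{12}
$$

$$
\varepsilon_k^2\sup_{B(q^k,R\varepsilon_k)}e^{u_2^k}\to0\qquad\text{for every }R. \tag{13}
$$

**Step 2. The limit on $M$.** By (12), $\mu_1=2\delta_q$. By Lemma 2(a), the blow-up points of $u_i^k$ are exactly the atoms of $\mu_i$, and each is a limit of local maximum points of $u_i^k$. Since $\lambda_2^k\to\infty$, the measure $\mu_2$ has an atom, so (∗) applies.

Recall that $\mu_2(M)=2N$. If $\mu_2(\{q\})=0$, then $\mu_2$ consists of $N$ atoms of mass $2$, and (I) holds. Otherwise $N\ge2$ and

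$$
\mu_2=4\delta_q+2\sum_{l=3}^N\delta_{p_l},
$$

with $q,p_3,\dots,p_N$ distinct. Assume this from now on, and fix a chart at $q$ and $0<\tau\le\frac12$. If (2) holds for some $C$, we are in case (II).

**Step 3. The collision.** Suppose (2) fails. Then along a subsequence there are points $x_k\in B(q^k,\tau)$ such that

$$
r_k^2\,e^{u_2^k(x_k)}\to\infty,\qquad r_k=|x_k-q^k| .
$$

We have $r_k\to0$, because $q$ is the only blow-up point in the chart. We also have $r_k/\varepsilon_k\to\infty$, by (13).

Consider the zoom $(q^k,r_k)$. By (12), $\mu_1=2\delta_0$. By (9) and Lemma 2(a), the unit vector $Q_1=\lim(x_k-q^k)/r_k$ is an atom of $\mu_2$. So (∗) applies. Moreover $P(2,\mu_2(\mathbb R^2))=0$ by Lemma 3(a), and hence $\mu_2(\mathbb R^2)=4$.

The atom $Q_1$ has mass $2$. The remaining mass $2$ cannot lie at the origin, where only $0$ and $4$ are allowed. Therefore

$$
\mu_2=2\delta_{Q_1}+2\delta_{Q_2}\qquad\text{for some }Q_2\notin\{0,Q_1\}.
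$$

Lemma 3(b) at $a=0$ now reads

$$
\frac{Q_1}{|Q_1|^2}+\frac{Q_2}{|Q_2|^2}=0,
$$

so $Q_2=-Q_1$. By Lemma 2(a), there are local maximum points $p_1^k,p_2^k$ of $u_2^k$ with

$$
\frac{p_l^k-q^k}{r_k}\to Q_l,\qquad r_k^2\,e^{u_2^k(p_l^k)}\to\infty .
$$

Then $d_k/r_k\to1$, and (3) follows. Note that (3) is incompatible with (2).

**Step 4. There are no other bubbles.** Call $q^k$ the *centre* of $u_1^k$, and $p_1^k,p_2^k$ the *centres* of $u_2^k$. The *width* of a centre $\xi_k$ of $u_i^k$ is $w_k=e^{-u_i^k(\xi_k)/2}$. By Step 3, all three widths are $o(d_k)$. For each fixed $R$ and large $k$, the centre $\xi_k$ therefore maximizes $u_i^k$ on $B(\xi_k,Rw_k)$.

In the zoom $(\xi_k,w_k)$ with $\xi_k=p_l^k$, we have $\mu_1=0$ by (12), and $\mu_2\ne0$ by (10). So $\mu_2(\mathbb R^2)=2$, by Lemma 3(a) and (5). Thus the three centres account for the whole mass $(2,4)$ at $q$:

$$
\lim_{R\to\infty}\lim_{k\to\infty}\mu_i^k\Big(B_1\setminus\bigcup B(\xi_k,Rw_k)\Big)=0, \tag{14}
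$$

where the union is over the centres of $u_i^k$.

Suppose (4) fails for $u_i^k$. Then along a subsequence there are $x_k\in B(q^k,\tau)$ with $s_k^2e^{u_i^k(x_k)}\to\infty$, where $s_k$ is the distance from $x_k$ to the set of centres of $u_i^k$. As before, $s_k\to0$.

For each centre $\xi_k$ of $u_i^k$ we have $|x_k-\xi_k|/w_k\to\infty$, since $|x_k-\xi_k|\le Rw_k$ would give $s_k^2e^{u_i^k(x_k)}\le R^2$. Hence (14) yields $\mu_i^k(B(x_k,s_k/2))\to0$. But by Lemma 2(a), $\mu_i$ has an atom at the origin in the zoom $(x_k,s_k)$. This contradiction proves (4), so (III) holds. ∎

## 4. Supplements

### The position of the common blow-up point

**Corollary 4.** *In cases (II) and (III), in a chart at $q$ with $\nabla\phi(0)=0$,*

$$
\nabla(\log h_1+2\log h_2)(q)+24\pi\nabla_1\beta(q,q)+12\pi\sum_{l=3}^N\nabla_1G(q,p_l)=0 .
$$

*In particular, if $N=2$ and $\nabla(\log h_1+2\log h_2)(q)+24\pi\nabla_1\beta(q,q)\ne0$, then (I) holds.*

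*Proof.* On $M$ we have $\nu_1=-2\sum_{l\ge3}\delta_{p_l}$ and $\nu_2=6\delta_q+4\sum_{l\ge3}\delta_{p_l}$. Lemma 3(b) gives $b_1(q)+2b_2(q)=0$. Now substitute (8). ∎

This contains Theorems 1.3 and 1.4 of [WZ]. Those theorems also assume, respectively, that $\rho_1^k\to4\pi$ from below and that $\lim\lambda_1^k/\lambda_2^k<4/3$. The analogous balance law with one noncritical parameter appears in [LLWYZ, §2].

### The profile in case (II)

We shall use one regularity remark. Off $S$, the functions $f_i^k$ and $c_i^k$ are locally bounded in $C^1$, and $\nabla\log f_i^k$ is locally bounded. Interior Schauder estimates for (6) then show that (7) passes to the limit in $C^1_{\rm loc}(\Sigma\setminus S)$. In the coordinates of a zoom, this gives

$$
\lim_{k\to\infty}\nabla u_i^k(x)=\lim_{k\to\infty}\nabla\log f_i^k(x)=-\int\frac{x-y}{|x-y|^2}\,d\nu_i(y)\qquad\text{in }C^1_{\rm loc}(\mathbb R^2\setminus S). \tag{15}
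$$

**Proposition 5.** *In case (II), let $\ell_k^{-2}$ be the maximum of $e^{u_2^k}$ on $\overline B(q^k,\tau)$. Then $\ell_k/\varepsilon_k\to\infty$. In the zoom $(q^k,\ell_k)$,*

$$
\Delta\log f_2+4\pi f_2=4\pi\delta_0,\qquad\int_{\mathbb R^2}f_2=4 .
$$

*Proof.* By (2), the maximum is attained within distance $C\ell_k$ of $q^k$. If $\ell_k=O(\varepsilon_k)$ along a subsequence, then (13) gives $\varepsilon_k/\ell_k\to0$, a contradiction. So $\ell_k/\varepsilon_k\to\infty$, and $\mu_1=2\delta_0$ in this zoom.

The measure $\mu_2$ has no atoms, and it is nonzero by (10). Hence $f_2>0$ off the origin, and $\mu_2(\mathbb R^2)=4$ by Lemma 3(a). Taking the divergence of (15) gives the equation. ∎

### Counting local maxima in case (III)

Theorem 1 counts the local maxima that carry bubbles. We can also exclude further local maxima of any height, in the regions stated below. Only here do we use the theorem of Chen and Li [CLi]: every positive smooth integrable solution of $-\Delta\log f=4\pi f$ on $\mathbb R^2$ has the form

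$$
f(y)=\kappa\big(1+\tfrac\pi2\kappa|y-y_0|^2\big)^{-2},\qquad \kappa>0,\ y_0\in\mathbb R^2 .
$$

**Proposition 6.** *In case (III), let $\tau$ be small and let $R$ be fixed. For large $k$, the only local maximum points of $u_2^k$ in $B(q^k,\tau)$ are $p_1^k$ and $p_2^k$, and the only local maximum point of $u_1^k$ in $B(q^k,Rd_k)$ is $q^k$.*

*Proof.* Suppose that, along a subsequence, $x_k$ is another local maximum point of $u_i^k$ in the stated disc. Let $\xi_k$ be the nearest of the three centres, let $w_k$ be its width, and put $s_k=|x_k-\xi_k|$.

We have $s_k\to0$. This is clear for $i=1$. For $i=2$, the limit of $\nabla u_2^k$ in the punctured chart is $-6x/|x|^2+O(1)$, which has no zero with $0<|x|\le\tau$ when $\tau$ is small.

Suppose first that $s_k=O(w_k)$, and use the zoom $(\xi_k,w_k)$. By Steps 1 and 4, $S$ is empty and one limit density vanishes. The other is a Chen–Li solution $f$ with $y_0=0$. If $\xi_k$ is a centre of $u_i^k$, then $\nabla u_i^k\to\nabla\log f$ in $C^1_{\rm loc}$. This field has a single zero, which is nondegenerate, so $x_k=\xi_k$ for large $k$. If $\xi_k$ is a centre of $u_j^k$, then $\Delta u_i^k\to2\pi f>0$. Both conclusions contradict the choice of $x_k$.

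So we may assume $s_k/w_k\to\infty$. Use the zoom $(\xi_k,s_k)$. By (14), the limit is purely atomic, and its atoms are the finite limits of the centres. By (15), $x_k$ tends to a point outside $S$ at which the harmonic function

$$
H=-\sum_{a\in S}\nu_i(\{a\})\log|\cdot-a|
$$

has zero gradient and negative semidefinite Hessian. The Hessian is trace-free, so it vanishes. In complex notation, the rational function $2\partial_zH=-\sum_a\nu_i(\{a\})/(z-a)$ therefore has a multiple zero.

If $s_k/d_k\to0$, this function is $-4/z$ or $2/z$. If $s_k/d_k\to\infty$, then $i=2$ and it is $-6/z$. Otherwise an affine change of the complex variable puts the atoms at $0,\pm1$, and the function becomes

$$
\frac{4}{z(z^2-1)}\quad(i=1),\qquad -\frac{2(3z^2+1)}{z(z^2-1)}\quad(i=2).
$$

None of these functions has a multiple zero in $\mathbb C$. ∎

By (4), a local maximum of $u_1^k$ at a distance from $q^k$ much larger than $d_k$ cannot carry a bubble. Such points are not examined here or in [WZ].
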